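\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\m{\mathfrak m}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{\bf Line solitons of the Kadomtsev-Petviashvili II equation\\ with infinitely many phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the behavior as $y\to\pm\infty$ of every solution of the
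Kadomtsev-Petviashvili II (KPII) equation that is integrable in $x$ and is a
limit of regular line-soliton solutions with bounded phase parameters. The
number of phases and the size of the Wronskian may both tend to infinity, and
no genericity is assumed. We show that the far field consists of a fixed, at
most countable family of line solitons and a spreading fan whose density takes
only integer values. A pointwise conservation law relates the incoming and
outgoing data. For irreducible non-negative Wronskians built from $N$ measures
we show that there are exactly $N$ outgoing solitons, and we obtain the whole
far field from a rank function. Several examples are discussed.
\end{abstract}

\section{Introduction}

Weakly two-dimensional long waves are modeled by the KPII equation
\begin{equation}
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0\,.
\label{e:KP}
\end{equation}
Its multi-soliton solutions are given by the Wronskian formula \cite{MS}
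\begin{equation}
u=2\partial_x^2\log\tau,\qquad \tau=\Wr(f_1,\dots,f_N),\qquad
f_n=\sum_{m=1}^M a_{n,m}e^{\theta(k_m)},
\label{e:wr}
\end{equation}
where $\theta(k)=kx+k^2y+k^3t$ and $k_1<\dots<k_M$. We call such a solution
\emph{regular} if $A=(a_{n,m})$ has rank $N$ and non-negative $N\times N$
minors. For $N=1$ and two phase parameters $\alpha<\beta$ one obtains the line
soliton $\frac12a^2\sech^2\frac12a(x+cy-X(t))$, with \emph{amplitude}
$a=\beta-\alpha$ and \emph{direction} $c=\alpha+\beta$. We label it by the
interval $\sigma=[\alpha,\beta]$ and write $a_\sigma$, $c_\sigma$ for these two
numbers.

Biondini and Chakravarty \cite{BC} proved that, for irreducible $A$ and generic
phase parameters, a regular solution has $N$ outgoing line solitons as
$y\to\infty$ and $M-N$ incoming ones as $y\to-\infty$. They identified these
solitons by rank conditions on $A$. Chakravarty and Kodama \cite{CK} showed
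that the index pairs form a derangement, and Boiti, Pempinelli and Pogrebkov
\cite{BPP} studied the decay between the rays. Kodama and Williams
\cite{KW1,KW2} described the patterns at large times and proved that
non-negativity of the minors is necessary for the absence of singularities.

These results rest on comparing finitely many exponentials, and they do not
cover limits in which $M$ or $N$ tends to infinity. For the Korteweg-de Vries
(KdV) equation such limits are well understood \cite{Mar,GKZ,HMM}. For KP,
special solutions with continuous spectrum are known to emit curved solitons as
$t\to\infty$ \cite{AKK}, and a kinetic theory has been proposed for gases of
line solitons \cite{BBDER}. We are not aware, however, of a general counterpart
of the theorem of Ref.~\cite{BC} for infinitely many phases.

The main result of this work (Theorem~\ref{T:main}) provides one. It applies to
every limit of regular solutions with bounded phase parameters that is
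integrable in $x$. As $y\to\pm\infty$ the solution resolves, uniformly in $x$,
into a fixed family $\Sigma_\pm$ of line solitons. This family may be infinite,
and it may contain parallel or even identical solitons. The remaining mass
spreads out in a \emph{fan}, where on average
$u\approx n_\pm(-x/2y)/|y|$. The functions $n_\pm$ are integer valued, and
\begin{equation}
n_-(s)+\#\{\sigma\in\Sigma_-:s\in\sigma\}
=n_+(s)+\#\{\sigma\in\Sigma_+:s\in\sigma\}
\end{equation}
for almost every $s$. When the sums in Eq.~\eqref{e:wr} are replaced by
integrals against measures, Theorem~\ref{T:rank} gives all these data
explicitly. For finite sums it recovers the rank conditions of Ref.~\cite{BC}
without the genericity assumption. Some hypothesis like integrability is
needed, since limits of KdV multi-solitons already include periodic
waves \cite{Mar}.

We regard the tau-function as the moment generating function of a random
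measure. The outside tools are the Temperley-Lieb expansion of products of
minors \cite{RS,Lam}, the theory of integrable reflectionless potentials
\cite{HMM}, and the extraction of profiles in the manner of Lions \cite{Lions}.

\section{The tau-function and its limits}

In this section we introduce the class of solutions and find a substitute for
the dominant phase combinations of Ref.~\cite{BC}. Throughout, $J=[-R,R]$ is
fixed. Functions on $J$ carry the supremum norm and measures carry the total
variation norm. Convergence of measures is weak unless stated otherwise.

\begin{definition}
(Finite-mass solution)
A finite-mass solution is a locally uniform limit $u$ on $\R^3$ of regular
solutions with phase parameters in $J$, such that
$\m:=\frac12\int u(x,0,0)\,dx<\infty$.
\end{definition}

No bound is imposed on $N$, on $M$, or on the masses of the approximating
solutions.

\subsection{Basic properties of the tau-function}

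By the Binet-Cauchy formula, a regular tau-function is
$\tau=\sum_IA(I)V(I)\exp\sum_{i\in I}\theta(k_i)$. Here $I$ runs over the
$N$-element index sets, $A(I)$ is a minor of $A$, and $V(I)>0$ is a minor of
the Vandermonde matrix $(k_m^{n-1})$. Choose $I$ at random with probability
proportional to $A(I)V(I)$, and put
\[
\nu_I(s)=\#\{i\in I:k_i>s\},\qquad \xi=(\nu_I-\E\nu_I)\,ds\,.
\]
Then $\sum_{i\in I}f(k_i)=\<f',\xi\>+\mathrm{const}$ for every $f\in C^1(J)$.

For the law $P$ of any bounded random measure $\xi$ on $J$, and for real
$\ph\in C(J)$, define
\[
F(\ph)=\log\E\,e^{\<\ph,\xi\>},\quad
dP^\ph=e^{\<\ph,\xi\>-F(\ph)}dP,\quad
\mu(\ph)=\E^\ph\xi,\quad U(\ph)=\Var^\ph\<1,\xi\>\,.
\]
We call $P^\ph$ a \emph{tilt} of $P$. The symbols $\partial_x$ and $\partial_y$
denote derivatives with respect to $\ph$ in the directions $1$ and $2s$. We set
$r=\partial_x\mu$, a measure of total mass $U$, and for $z\notin J$,
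\[
\ph_z(s)=\frac1{s-z},\qquad p(z)=\E^\ph e^{\<\ph_z,\xi\>}\,.
\]
In this notation Eq.~\eqref{e:wr} reads
\begin{equation}
u(x,y,t)=2U(x+2ys+3ts^2)\,.
\label{e:uU}
\end{equation}
For a regular solution, a tilt just multiplies the columns of $A$ by positive
numbers.

\begin{lemma}
(Loops)
For a regular solution, let $I,I'$ be independent samples from the same tilt.
On an enlarged probability space,
$\nu_I-\nu_{I'}=\sum_\ell\epsilon_\ell1_{E_\ell}$ almost everywhere. Here the
$E_\ell$ are finitely many random subsets of $J$, and given these sets the
$\epsilon_\ell$ are independent uniform signs.
\label{L:loops}
\end{lemma}

\begin{proof}
We use Theorems 2.1 and 3.1 of Ref.~\cite{Lam}, which extend Ref.~\cite{RS}.
For a matrix with non-negative maximal minors there are numbers
$F_{\pi,T}\ge0$ such that $A(I)A(I')=\sum_\pi F_{\pi,T}$. Here $T=I\cap I'$,
and $\pi$ runs over the non-crossing matchings of $I\setminus I'$ with
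$I'\setminus I$, regarded as sets of unordered pairs.

Apply this to $A$ and to the Vandermonde matrix. The probability of $(I,I')$
becomes a sum over pairs $(\pi,\pi')$ of non-negative weights that depend only
on $(T,\pi,\pi')$. Condition on this triple. Draw $\pi$ in the upper half-plane
and $\pi'$ in the lower one, with endpoints at the $k_m$. The result is a family
of disjoint Jordan curves. Compatible pairs $(I,I')$ correspond to orientations
of these curves, with $I\setminus I'$ the set of upward crossings. All
orientations are equally likely. Along the real axis the crossings of one curve
alternate in direction. That curve therefore contributes $\pm1_E$, where $E$ is
the part of the axis that it encloses.
\end{proof}

\begin{definition}
(Admissible law)
A law $P$ with mean zero is admissible if $\|\xi-\xi'\|\le\m$ for all
$\xi,\xi'$ in its support, and if every tilt satisfies
\begin{subequations}
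\begin{align}
&\Cov^\ph(\<\psi,\xi\>,\<\psi',\xi\>)\ge0\quad\text{for all }\psi,\psi'\ge0,
\label{e:A1}\\
&r\le\tfrac32\m\,ds,\label{e:A2}\\
&p_y=p_{xx}+2zp_x+2Up,\label{e:A3}\\
&\E^\ph\big|e^{\<\ph_z,\xi\>}\big|^2=|p|^2+\im(\bar p\,p_x)/\im z
\quad\text{for }z\notin\R.\label{e:A4}
\end{align}
\end{subequations}
\end{definition}

\begin{lemma}
(Representation)
Every finite-mass solution is a smooth solution of Eq.~\eqref{e:KP}. It is given
by Eq.~\eqref{e:uU} for a random measure $\xi$ such that the laws of $\xi$ and
$-\xi$ are both admissible.
\label{L:rep}
\end{lemma}

\begin{proof}
Consider first a regular solution. Lemma~\ref{L:loops} gives
\begin{equation}
\Cov^\ph(\nu_I(s),\nu_I(s'))=\tfrac12\E\sum_\ell1_{E_\ell}(s)1_{E_\ell}(s')\,,
\label{e:cov}
\end{equation}
which implies Eq.~\eqref{e:A1}. Up to a factor depending only on $z$, we have
$e^{\<\ph_z,\xi\>}=\prod_{i\in I}(z-k_i)$. Up to the same factor,
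$p\,e^{\theta(z)}$ is therefore $\Psi=\Wr(f,e^{\theta(z)})/\Wr(f)$, where
$f=(f_1,\dots,f_N)$. Equation~\eqref{e:A3} is the Lax equation
$\Psi_y=\Psi_{xx}+u\Psi$ \cite{MS}. Equation~\eqref{e:A4}, a case of the
differential Fay identity, is Jacobi's identity
$\Wr(f)\Wr(f,g,h)=\Wr(\Wr(f,g),\Wr(f,h))$ with $g=e^{\theta(\bar z)}$ and
$h=e^{\theta(z)}$.

The measure $-\xi$ arises in the same way from the complement $I^c$. Indeed,
$A(I)=A'(I^c)$ for a dual matrix $A'$ \cite{BC}, and $V(I)$ is proportional to
$V(I^c)\prod_{j\in I^c}\prod_{l\ne j}|k_j-k_l|^{-1}$. So everything proved for
$\xi$ also holds for $-\xi$.

Now let regular solutions $u_n$ converge to $u$. By Eq.~\eqref{e:A1},
$\mu_n(\ph)$ increases with $\ph$. For $\|\ph\|,\|\ph'\|\le b$ this gives
\[
\|\mu_n(\ph)-\mu_n(\ph')\|\le\|\mu_n(b)-\mu_n(-b)\|
=\tfrac12\int_{-b}^bu_n(x,0,0)\,dx\le\m+o(1)\,.
\]
Since $\mu_n$ is the gradient of $F_n$ and $\mu_n(0)=0$, a subsequence of $F_n$
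converges pointwise on $C(J)$. The limit $F$ is $\m$-Lipschitz and satisfies
\begin{equation}
F(\ph+\psi)+F(\ph-\psi)-2F(\ph)\le\m\|\psi\|\,.
\label{e:second}
\end{equation}
By the continuity theorem for moment generating functions, the variables
$\<\ph,\xi_n\>$ converge jointly in law, together with all exponential moments.
Their limits are linear in $\ph$ and bounded by $\m\|\ph\|$. The Riesz theorem,
applied on a countable dense set of functions $\ph$, represents them by a random
measure $\xi$. Taking $\psi$ large in Eq.~\eqref{e:second} shows that the
support has diameter at most $\m$. Equations \eqref{e:KP}, \eqref{e:uU},
\eqref{e:A1}, \eqref{e:A3} and \eqref{e:A4} are relations among moments, so they
pass to the limit.

It remains to prove Eq.~\eqref{e:A2}. For $\lambda>0$, Lemma~\ref{L:loops} and
Jensen's inequality give
\[
\E\sum_\ell\log\cosh(\lambda|E_\ell|)
\le F_n(\ph+\lambda)+F_n(\ph-\lambda)-2F_n(\ph)\le\lambda\m+o(1)\,.
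\]
By Eq.~\eqref{e:cov}, $r_n$ has density
$\frac12\E\sum_\ell|E_\ell|1_{E_\ell}$. Also
$\log\cosh v\ge\frac13\min(v,v^2)$ for $v\ge0$. Hence the sets with
$\lambda|E_\ell|\ge1$ contribute a density of at most $\frac32\m+o(1)$, and the
others a total mass of at most $3\m/2\lambda+o(1)$. Let $n\to\infty$ and then
$\lambda\to\infty$.
\end{proof}

We shall use the following properties of admissible laws.
\begin{enumerate}
\item
The density $dP^{\ph+\psi}/dP^\ph$ lies between $e^{-\m\|\psi\|}$ and
$e^{\m\|\psi\|}$, so a bounded tilt changes any variance by a bounded factor.
In particular $U(\ph)\le C\int_0^1U(\ph+x)\,dx$.
\item
The mean $\mu(\ph)$ increases with $\ph$, and $r\ge0$. Applying
Eq.~\eqref{e:A1} to $\|\psi\|\pm\psi$ gives
$\Var^\ph\<\psi,\xi\>\le\|\psi\|^2U(\ph)$.
\item
By monotonicity, $\mu(\ph+x)$ has norm limits $\xi_{\min}$ and $\xi_{\max}$ as
$x\to-\infty$ and $x\to\infty$, and they do not depend on $\ph$. By
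Eq.~\eqref{e:A2} the measure
\[
d:=\xi_{\max}-\xi_{\min}=\int_\R r(\ph+x)\,dx
\]
has a density $d(s)\ge0$, and $\int U(\ph+x)\,dx=\|d\|\le\m$. For $\psi\ge0$ the
maximum of $\<\psi,\xi\>$ on the support is
$\lim_{\lambda\to\infty}\<\psi,\mu(\lambda\psi)\>\le\<\psi,\xi_{\max}\>$, and
similarly for the minimum. Hence $\xi_{\min}\le\xi\le\xi_{\max}$, and $\xi$ has
a density with $|\xi(s)|\le d(s)$.
\item
All the defining conditions are closed, so the admissible laws form a compact
set. This set is invariant under tilting followed by subtraction of the mean.
\end{enumerate}

For a regular solution, $d$ is a difference of two counting functions. A weak
limit of integer-valued functions need not be integer valued, so the next result
requires an argument.

\begin{theorem}
(Integrality)
For every admissible law, $d(s)$ is an integer for almost every $s$.
\label{T:int}
\end{theorem}

The proof of Theorem~\ref{T:int} is deferred to the Appendix.

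\subsection{Dominant states and directions}

The law of $-\xi$ represents $u(-x,-y,-t)$ and has the same $d$. It therefore
suffices to study $y\to\infty$. On the ray $x=-cy$ the tilt in
Eq.~\eqref{e:uU} is $ye_c+3ts^2$, where $e_c(s)=2s-c$. Let $B$ be the closed
convex hull of the support of $P$, and put
\[
h(\ph)=\max_{\xi\in B}\<\ph,\xi\>=\lim_{\lambda\to\infty}F(\lambda\ph)/\lambda,
\qquad B_c=\{\xi\in B:\<e_c,\xi\>=h(e_c)\}\,.
\]
The elements of $B_c$ are the \emph{dominant states} in the direction $c$.

\begin{lemma}
(Dominant states)
\begin{enumerate}
\item
If $\lambda_n\to\infty$ and $\ph_n/\lambda_n\to\ph$, then
$\Var^{\ph_n}\<\ph,\xi\>\to0$, and every limit point of $\mu(\ph_n)$ maximizes
$\<\ph,\cdot\>$ on $B$.
\item
If $c<c'$, $\xi\in B_c$ and $\xi'\in B_{c'}$, then $\xi\ge\xi'$.
\end{enumerate}
\label{L:dom}
\end{lemma}

\begin{proof}
The set $\{\<\ph,\xi\>>h(\ph)-\delta\}$ has positive probability. The tilt favors
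it over $\{\<\ph,\xi\><h(\ph)-2\delta\}$ by a factor
$e^{\lambda_n(\delta-o(1))}$. This proves part~(i).

By Eq.~\eqref{e:A1},
$F(\ph+\psi+\psi')+F(\ph)\ge F(\ph+\psi)+F(\ph+\psi')$ for $\psi,\psi'\ge0$, and
$h$ inherits this inequality. For $0\le\psi\le c'-c$ it gives
\[
h(e_c)+h(e_{c'})\ge h(e_c-\psi)+h(e_{c'}+\psi)
\ge h(e_c)+h(e_{c'})+\<\psi,\xi'-\xi\>\,,
\]
which proves part~(ii).
\end{proof}

Thus the dominant states have one-sided limits $\xi_{c-},\xi_{c+}\in B_c$. The
jump $d_c=\xi_{c-}-\xi_{c+}\ge0$ vanishes for all but countably many $c$. Where
it vanishes, $B_c$ is a single point $\xi_c$ of the support. Define a positive
measure $\Lambda$ on the $(s,c)$-plane by
\[
\Lambda(\,\cdot\times(c,\infty))=\xi_{c+}-\xi_{\min}\,.
\]
Since $e_c$ has one sign on $J$ for $|c|>2R$, the measure $\Lambda$ is supported
in $|c|\le2R$. Its $s$-marginal is $d$.

We call $\{\ph_n+x:x\in\R\}$ a sequence of \emph{receding lines} if
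$\ph_n=2y_ns+\psi_n$ with $y_n\to\infty$ and $\|\psi_n\|=o(y_n)$. The lines
$y=y_n$ at time $t$ correspond to $\psi_n=3ts^2$. On receding lines we write
$c=-x/y_n$. By Lemma~\ref{L:dom}, $\mu(\ph_n-cy_n)\to\xi_c$ whenever $d_c=0$.
Consequently
\begin{equation}
\int\chi(c)\<\psi,r(\ph_n+x)\>\,dx\to\int\chi(c)\psi(s)\,d\Lambda
\label{e:Lambda}
\end{equation}
for all bounded continuous $\chi$ and $\psi$. The limit is the same for all
receding lines.

\section{Asymptotic line solitons and fans}

The measure $\Lambda$ records the directions in which the mass travels. We now
determine the shape in which it travels.

\subsection{Profiles on receding lines}

We recall some facts from Ref.~\cite{HMM}. Let $Q\in L^1(\R)$ be real and
$\re\kappa>0$. The equation $\Psi''+Q\Psi=\kappa^2\Psi$ has unique solutions
$\Psi_\pm$ with $e^{\mp\kappa x}\Psi_\pm\to1$ as $x\to\mp\infty$. At the opposite
ends these two expressions have a common limit $\mathcal A(\kappa)$, which
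extends continuously to $i\R\setminus\{0\}$. The potential is
\emph{reflectionless} if $|\mathcal A|=1$ there. In that case
\begin{equation}
\mathcal A(\kappa)=\prod_l\frac{\kappa-\kappa_l}{\kappa+\kappa_l}\,,
\label{e:blaschke}
\end{equation}
where the $-\kappa_l^2$ are the eigenvalues of $-\partial_x^2-Q$, all simple.
Moreover, $Q$ is determined by its eigenvalues and norming constants. We call
such a $Q$ a \emph{KdV multi-soliton} with amplitudes $2\kappa_l$. With finitely
many amplitudes it is a classical multi-soliton profile, and with one it is a
$\sech^2$ profile.

\begin{lemma}
(One-dimensional laws)
Suppose that $P$ is admissible and $\Var\<e_c,\xi\>=0$. Then
$2U(x+2ys)=Q(x+cy)$, where $Q$ is a KdV multi-soliton. If its amplitudes are
$2\kappa_l$, then $d=\sum_l1_{[c/2-\kappa_l,\,c/2+\kappa_l]}$.
\label{L:1d}
\end{lemma}

\begin{proof}
Tilting by $e_c$ has no effect. Thus $U$ depends only on $x+cy$, and $p_y=cp_x$.
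Put $\kappa=z-c/2$ with $z\notin\R$. By Eq.~\eqref{e:A3}, $\Psi=e^{\kappa x}p$
solves $\Psi''+Q\Psi=\kappa^2\Psi$. By property~(iii), $p$ tends to
$\exp\<\ph_z,\xi_{\min}\>$ as $x\to-\infty$ and to $\exp\<\ph_z,\xi_{\max}\>$ as
$x\to\infty$. Hence $\exp\<\ph_z,d\>$ equals $\mathcal A(\kappa)$ for
$\re\kappa>0$ and $1/\mathcal A(-\kappa)$ for $\re\kappa<0$. On the imaginary
axis this gives $|\mathcal A|^2=1$. Equation~\eqref{e:blaschke} then shows that
$d$ has the same Cauchy transform as the stated sum.
\end{proof}

\begin{lemma}
(Profiles)
Every sequence of receding lines has a subsequence for which there are at most
countably many sequences $x_{j,n}$ with the following properties.
\begin{enumerate}
\item
$|x_{i,n}-x_{j,n}|\to\infty$ for $i\ne j$, and $-x_{j,n}/y_n\to c_j$.
\item
The centered tilts at $\ph_n+x_{j,n}$ converge to laws $P_j$ as in
Lemma~\ref{L:1d}, with directions $c_j$, profiles $Q_j\ne0$ and densities $d^j$.
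\item
Uniformly for $x\in\R$ and bounded $y'$,
\[
2U(\ph_n+x+2y's)=\sum_jQ_j(x-x_{j,n}+c_jy')+o(1)\,.
\]
\item
The measure $\Lambda':=\sum_jd^j\otimes\delta_{c_j}$ satisfies
$\Lambda'\le\Lambda$.
\end{enumerate}
\label{L:prof}
\end{lemma}

\begin{proof}
Suppose that $j-1$ sequences have been chosen. Let $\delta_j$ be the supremum of
$\limsup U(\ph_n+x_n)$ over all sequences $x_n$ that diverge from them. Stop if
$\delta_j=0$. Otherwise pass to a subsequence and choose $x_{j,n}$, diverging
from the previous sequences, with $U\ge\delta_j/2$ and with convergent centered
tilts. By property~(i), a unit interval at $x_{j,n}$ carries mass at least
$\delta_j/2C$. Hence $\delta_j\to0$, and Eq.~\eqref{e:Lambda} shows that
$x_{j,n}/y_n$ is bounded. Take a diagonal subsequence along which these ratios
converge. Lemma~\ref{L:dom} gives $\Var\<e_{c_j},\xi\>=0$ under $P_j$.

Restricting Eq.~\eqref{e:Lambda} to disjoint windows around the $x_{j,n}$ gives
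part~(iv). In particular $\sum_j\sup Q_j\le2C\sum_j\|d^j\|<\infty$. If
$\delta>\delta_{j+1}$, then for large $n$ we have $U\le\delta$ outside windows of
some fixed length around the first $j$ sequences. Inside these windows the
convergence is uniform. This proves part~(iii).
\end{proof}

To locate the mass that the profiles miss, put
$H_n(x)=\Var^{\ph_n+x}\<e_c,\xi\>$ with $c=-x/y_n$. We call a sequence of
receding lines \emph{good} if
\[
\int_{|c|\le2R+1}H_n\,dx\to0\,.
\]

\begin{lemma}
(Flux)
In the setting of Lemma~\ref{L:prof}, let $z>R$ be real, let $L=\log p(z)$, and
let $\chi\in C^1_c(-2R-1,2R+1)$. Then
\begin{equation}
\int\chi(c)L_x^2\,dx\to-\int\chi(c)(2s-c)\ph_z(s)\,d\Lambda'\,.
\label{e:flux}
\end{equation}
If the sequence is good, then $\Lambda-\Lambda'$ is carried by the line $c=2s$.
\label{L:flux}
\end{lemma}

\begin{proof}
We have $L=F(\ph+\ph_z)-F(\ph)$. Its derivative in a direction $\psi$ is
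\[
\int_0^1\Cov^{\ph+\lambda\ph_z}(\<\psi,\xi\>,\<\ph_z,\xi\>)\,d\lambda\,.
\]
Write $L=\<\ph_z,\mu\>+\tilde L$, so that $\tilde L$ is a second-order Taylor
remainder. Properties (i) and (ii) and the Cauchy-Schwarz inequality give
\[
|L_x|+|\tilde L|\le CU,\qquad |L_y-cL_x|\le C(H_nU)^{1/2}\,.
\]
Equation~\eqref{e:A3} reads $L_y=L_{xx}+L_x^2+2zL_x+2U$. Since
$(2z-c)\ph_z+2=e_c\ph_z$, it can be written for any $c$ as
\begin{equation}
\<e_c\ph_z,r\>+L_x^2=(L_y-cL_x)-L_{xx}-(2z-c)\tilde L_x\,.
\label{e:local}
\end{equation}
For the law $P_j$ and $c=c_j$, integration gives
$\int L_x^2\,dx=-\<e_{c_j}\ph_z,d^j\>$. On the receding lines, the region where
$U\le\delta$ contributes $O(\delta)$ to $\int L_x^2\,dx$. Summing over the
profiles therefore proves Eq.~\eqref{e:flux}.

Next multiply Eq.~\eqref{e:local} by $\chi(c)$, with $c=-x/y_n$, and integrate in
$x$. The last two terms are $O(1/y_n)$ after integration by parts. The first
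term on the right contributes $o(1)$ if the sequence is good. By
Eqs.~\eqref{e:Lambda} and \eqref{e:flux},
\[
\int\chi(c)\ph_z(s)(2s-c)\,d(\Lambda-\Lambda')=0\,.
\]
The products $\chi\ph_z$ span a dense subspace of the continuous functions on
$J\times[-2R,2R]$. Hence $(2s-c)(\Lambda-\Lambda')=0$.
\end{proof}

\subsection{Characterization of the far field}

On good lines, then, all the mass outside the profiles belongs to a fan.
Convexity of $F$ produces some good lines. It does not by itself prevent a
soliton from dissolving and re-forming between them. The following theorem,
proved in the Appendix, excludes this.

\begin{theorem}
(Asymptotic line solitons and fans)
Let $u$ be a finite-mass solution. For each sign there are an at most countable
list $\Sigma_\pm$ of intervals in $J$, with repetitions allowed, and an
integer-valued function $n_\pm\ge0$ in $L^1(J)$. They do not depend on $t$, and
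for every $t$ the following hold.
\begin{enumerate}
\item
Every sequence $y_n\to\pm\infty$ has a subsequence along which
\begin{equation}
u(x,y_n+y',t)=\sum_jQ_j(x-x_{j,n}+c_jy')+o(1)
\label{e:resolution}
\end{equation}
uniformly for $x\in\R$ and bounded $y'$. Here the whole list $\Sigma_\pm$ is
partitioned into groups. The solitons of the $j$-th group have direction $c_j$
and distinct amplitudes, and $Q_j$ is a KdV multi-soliton with exactly these
amplitudes. The centers $x_{j,n}=-c_jy_n+o(y_n)$ diverge from one another.
\item
For every bounded continuous $\chi$,
\begin{equation}
\lim_{y\to\pm\infty}\int\chi(-x/y)\,u(x,y,t)\,dx
=2\sum_{\sigma\in\Sigma_\pm}a_\sigma\chi(c_\sigma)+\int\chi(c)\,n_\pm(c/2)\,dc\,.
\end{equation}
\item
For almost every $s$ and for both signs,
$n_\pm(s)+\sum_{\sigma\in\Sigma_\pm}1_\sigma(s)=d(s)$.
\end{enumerate}
\label{T:main}
\end{theorem}

The list of solitons does not depend on the subsequence in part~(i). Only their
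positions do, including the grouping of parallel ones.

\begin{corollary}
If no two solitons of $\Sigma_\pm$ are parallel, there are functions
$X_\sigma(y)=-c_\sigma y+o(y)$ such that
\[
\lim_{y\to\pm\infty}\ \sup_{x\in\R}\Big|u(x,y,t)-\sum_{\sigma\in\Sigma_\pm}
\tfrac12a_\sigma^2\sech^2\tfrac12a_\sigma\big(x-X_\sigma(y)\big)\Big|=0\,.
\]
\end{corollary}

\begin{proof}
Enumerate the list and add $\sum_i2^{-i}\min(1,|X_i/y+c_i|)$ to the supremum.
Each group now contains one soliton. By part~(i) of Theorem~\ref{T:main}, the
infimum of this quantity over all $(X_i)$ tends to zero along a subsequence of
every sequence. Hence it tends to zero, and we may take approximate minimizers.
\end{proof}

\subsection{Identification of the far field from the spectral measures}

Let $\rho$ be a finite positive measure on $J$, and let
$a_1,\dots,a_N\in L^1(\rho)$ be real and linearly independent. Assume that
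$\det(a_n(k_i))\ge0$ for almost all $k_1<\dots<k_N$. With
$f_n=\int a_n(k)e^{\theta(k)}\,d\rho(k)$ we have
\begin{equation}
\tau=\Wr(f_1,\dots,f_N)=\int_{k_1<\dots<k_N}\det(a_n(k_i))
\prod_{i<j}(k_j-k_i)\prod_ie^{\theta(k_i)}\,d\rho(k_i)>0\,.
\label{e:taumeas}
\end{equation}
Partition $J$ into short intervals $J_m\ni k_m$ and put
$a_{n,m}=\int_{J_m}a_n\,d\rho$. This exhibits $u=2\partial_x^2\log\tau$ as a
finite-mass solution with $\m\le2RN$. Its random measure is the centered counting
function of a tuple $k$ distributed according to Eq.~\eqref{e:taumeas} at the
origin. Let $\mathcal K$ be the support of this tuple.

For open $S\subset\R$, let $\rk S$ be the dimension of the span of the functions
$a_n1_S$ in $L^1(\rho)$. Put
\[
\rk_+(\alpha,\beta)=\rk(\R\setminus[\alpha,\beta]),\qquad
\rk_-(\alpha,\beta)=\rk((\alpha,\beta))\,.
\]
We call the data \emph{irreducible} if $\rk(\R\setminus\{k\})=N$ for every $k$.
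Equivalently, no combination of the $f_n$ is a single exponential.

\begin{theorem}
(Rank formula)
For the solution \eqref{e:taumeas} with irreducible data:
\begin{enumerate}
\item
the multiplicity of $[\alpha,\beta]$ in $\Sigma_\pm$ is, for all small $\ep>0$,
\[
\rk_\pm(\alpha+\ep,\beta+\ep)+\rk_\pm(\alpha-\ep,\beta-\ep)
-\rk_\pm(\alpha-\ep,\beta+\ep)-\rk_\pm(\alpha+\ep,\beta-\ep)\,;
\]
\item
almost everywhere, $n_+=0$ and $n_-(s)=\lim_{\ep\to0}\rk_-(s-\ep,s+\ep)$;
\item
there are exactly $N$ outgoing line solitons, counted with multiplicity.
\end{enumerate}
\label{T:rank}
\end{theorem}

\begin{proof}
Call $k\in\mathcal K$ dominant at $c$ if it maximizes $\pm\sum_i(k_i-c/2)^2$.
For $\lambda>0$ let $S(c,\lambda)=\{s:\pm(|s-c/2|-\lambda)>0\}$. We first show,
by the greedy argument of matroid theory \cite{Edm}, that a dominant tuple
satisfies
\begin{equation}
\#\{i:k_i\in S(c,\lambda)\}=\rk S(c,\lambda)\quad\text{for all }\lambda>0\,.
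\label{e:greedy}
\end{equation}
On an open set $S$ the vector $a=(a_1,\dots,a_N)$ lies almost everywhere in a
subspace of dimension $\rk S$. So every tuple in $\mathcal K$ has at most $\rk S$
entries in $S$. Conversely, take sets $S_i$ with $\rk S_i\ge i$. Given
$k_1,\dots,k_{i-1}$, the points $k_i\in S_i$ for which $a(k_i)$ lies outside the
span of the previous vectors form a set of positive measure. Thus $\mathcal K$
contains a tuple with, up to order, $k_i\in S_i$ for all $i$. Choose
$S_i=S(c,\lambda_i)$ with $\lambda_i$ close to the threshold for rank $i$. Up to
a constant, the function being maximized is the integral of the left side of
Eq.~\eqref{e:greedy} against $2\lambda\,d\lambda$ over a large interval. Its
maximum is therefore the integral of the right side. This gives
Eq.~\eqref{e:greedy} for almost all $\lambda$. It then holds for all $\lambda$,
since both sides are continuous along increasing unions.

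Let $c=\alpha+\beta$, $S=S(c,\frac12(\beta-\alpha))$ and $q=\rk S$. By
Eq.~\eqref{e:greedy}, all dominant tuples at $c$ have $q$ entries in $S$ and the
same number $T$ of entries in $\{\alpha,\beta\}$. The last two ranks in part~(i)
then add up to $2q+T$. Let $k^{c-},k^{c+}$ be the one-sided limits of the
dominant tuples, and let $b^-,b^+$ be their numbers of entries equal to $\beta$.
The proof of Theorem~\ref{T:main} shows that $d_c$ is the sum of the indicators
of the solitons with direction $c$. The required multiplicity is thus the size
of the jump of $d_c$ at $\beta$, namely $\pm(b^--b^+)$.

The set $S+\ep$ contains exactly one of $\alpha,\beta$, and near the other it is
contained in $S$. Its rank is the number of entries that a dominant tuple at
$c+2\ep$ has in it. Such a tuple is close to $k^{c+}$. It has $q$ entries well
inside $S$, and so no further entries in $S$. Hence $\rk(S+\ep)-q$ is at most the
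number of entries of $k^{c+}$ at the included endpoint. The upper bound on
entries, applied to $k^{c+}$, gives equality. The same argument applies to
$S-\ep$ and $k^{c-}$. So the first two ranks add up to $2q+T\pm(b^--b^+)$, which
proves part~(i).

The ordered entries $k_i(c)$ of the dominant tuples are monotone in $c$. The fan
is the sum of the continuous parts of $|dk_i|$, carried by the graphs $s=k_i(c)$.
Since the fan lies on $s=c/2$, we have $k_i'=0$ almost everywhere off the set
$\{k_i(c)=c/2\}$, while $k_i'=\frac12$ almost everywhere on it. Therefore
$n_\pm(c/2)=\#\{i:k_i(c)=c/2\}$. Letting $\lambda\to0$ in Eq.~\eqref{e:greedy}
proves part~(ii).

For the upper sign, irreducibility shows that no dominant tuple has an entry at
$c/2$. The number of entries below $c/2$ rises from $0$ to $N$ as $c$ increases.
Its jump at $c$ is the value of $d_c$ near $c/2$, which is the number of solitons
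with direction $c$. This proves part~(iii).
\end{proof}

When $\rho$ has finite support there is no fan. The expression in part~(i) for
$[k_i,k_j]$ then equals one precisely under the rank conditions of
Ref.~\cite{BC}. Those conditions therefore identify the solitons for all values
of the phase parameters.

\section{Further examples}

The following solutions show features that cannot occur with finitely many
phases.

\paragraph{Fusion of infinitely many solitons.}
Take $N=1$ and $a_1=1$, and suppose that the support $Z$ of $\rho$ has at least
two points. The only outgoing soliton is $[\min Z,\max Z]$. There is one incoming
soliton for each bounded gap of $Z$, and $n_-=1_Z$. For the middle-thirds Cantor
set, $2^{j-1}$ solitons of amplitude $3^{-j}$ come in for every $j\ge1$, and
they fuse into one soliton of amplitude one. For a Cantor set of positive measure
the incoming solitons are accompanied by a fan.

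\paragraph{Solutions of Toda type.}
Take $a_n=k^{n-1}$, and let $\rho$ be Lebesgue measure on $[\alpha,\beta]$. This
is a continuous version of the solutions of Ref.~\cite{BK}. There are no incoming
solitons, and $n_-=N$ on $[\alpha,\beta]$. The outgoing list consists of $N$
copies of $[\alpha,\beta]$. Amplitudes within a group are distinct, so these $N$
parallel solitons move infinitely far apart.

\paragraph{Drifting solitons.}
The term $o(y)$ in the position of a soliton cannot be replaced by a constant.
Take $N=1$ and $a_1=1$, and let $\rho$ be a unit mass at $-1$ plus Lebesgue
measure on $[0,1]$. For $t=0$, $y\to\infty$ and $x=o(y)$ one has
$\tau\sim e^y(e^{-x}+e^x/2y)$. The outgoing soliton $[-1,1]$ is located at
$x=\frac12\log2y+o(1)$.

\paragraph{Infinitely many solitons at both ends.}
Let $\sigma_1<\sigma_2<\cdots$ be disjoint closed intervals in $J$. For the
ordinary $N$-soliton solution built on the first $N$ of them,
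$\nu_I=\mathrm{const}+\sum_j\omega_j1_{\sigma_j}$, and every
$\omega\in\{0,1\}^N$ has positive probability. Choose the phase constants so that
each $\omega_j$ has mean $\frac12$. A subsequence converges to a finite-mass
solution with $d=\sum_j1_{\sigma_j}$. In the dominant states each $\omega_j$
jumps exactly once, so there is no fan. Each jump $d_c$ is a sum of concentric
intervals, so it is a single $\sigma_j$. Hence
$\Sigma_+=\Sigma_-=\{\sigma_j\}$. By Theorem~\ref{T:rank}, this solution has no
irreducible representation \eqref{e:taumeas} with finite $N$.

\section{Conclusions}

We have extended the description of incoming and outgoing line solitons from
finite Wronskians to all their finite-mass limits with bounded phase parameters.
The far field consists of a fixed list of solitons and a fan with integer
density, and the two ends are linked by the conserved function $d(s)$. For
Wronskians of measures the count $N$ of outgoing solitons persists. The count
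$M-N$ of incoming solitons is replaced by the rank formula and the fan density.

Our arguments give no rate of convergence, and they describe the fan only in the
weak sense. We have also not determined which pairs of incoming and outgoing data
with the same $d$ actually occur. An answer would extend the classification by
derangements to the present class.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection{Proof of Theorem~\ref{T:int}}

Let $\xi,\xi'$ be independent with law $P^x$ for some $x\in\R$, and put
$S=\xi+\xi'$ and $D=\xi-\xi'$. For $\eta=\im z>0$ write $\ph_z=g+i\tilde g$.
Expressing Eq.~\eqref{e:A4} in terms of two copies and symmetrizing, we obtain
\begin{equation}
\E\big[\Phi(S)e^{\<g,D\>}\big]
=\E\Big[\Phi(S)\Big(\cos\<\tilde g,D\>
+\frac{\<1,D\>}{2\eta}\sin\<\tilde g,D\>\Big)\Big]
\label{e:two}
\end{equation}
for $\Phi(S)=e^{\<\ph,S\>}$ with arbitrary $\ph$. By the Stone-Weierstrass
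theorem, Eq.~\eqref{e:two} holds for every weakly continuous $\Phi$.

Let $Z(z)=\E e^{\<g,D\>}=\E e^{\<g,\xi\>}\,\E e^{-\<g,\xi'\>}$, and put
$\ph_z'=(s-z)^{-2}$. The function $\<g,\xi\>$ is harmonic in $z$. Hence
$\Delta\log Z$ is the sum of the variances of the complex variable
$\<\ph_z',\xi\>$ under the two tilts $\pm g$. By independence, this sum is the
variance of $\<\ph_z',S\>$ under the weight $e^{\<g,D\>}/Z$. Using
Eq.~\eqref{e:two} with $\Phi=|\<\ph_z',S\>|^2$, we get
\begin{equation}
0\le\eta^2\Delta\log Z\le
\frac{\eta+\m/2}{\eta Z}\ \E\big|\eta\<\ph_z',S\>\big|^2\,.
\label{e:lap}
\end{equation}

By Fubini's theorem, almost every $s_0$ is a Lebesgue point of $d$ and of almost
every $\xi$. Let $z\to s_0$ non-tangentially. Then
$\<\tilde g,\xi\>\to\pi\xi(s_0)$ and $\eta\<\ph_z',\xi\>\to0$. Both quantities
are dominated by $\<\tilde g,d\>$, which stays bounded. So the expectation in
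Eq.~\eqref{e:lap} tends to zero. Also, Eq.~\eqref{e:two} with $\Phi=1$ gives
\[
\eta Z\to w:=\tfrac12\E\big[\<1,D\>\sin\pi D(s_0)\big]\ge0\,.
\]
Suppose that $w>0$. Put $z=s_0+\ep\zeta$ with $|\zeta-i|\le\frac12$, and let
$\ep\to0$. The functions $\log(\ep Z)$ converge uniformly to
$\log w-\log\im\zeta$. By Eq.~\eqref{e:lap}, their Laplacians in $\zeta$ converge
uniformly to zero. This is impossible, because $\log\im\zeta$ is not harmonic.
Thus $w=0$ for every $x$.

Now let $G(x)=\E^xe^{i\pi\xi(s_0)}$. This function is real-analytic, and
$\im(\bar GG')=w=0$. Its values therefore lie on a fixed line through the origin.
By property~(iii),
\[
\int\E^x|\xi_{\max}(s)-\xi(s)|\,ds=\|\xi_{\max}-\mu(x)\|\to0
\quad\text{as }x\to\infty\,.
\]
So $G(x)\to e^{i\pi\xi_{\max}(s_0)}$ along a sequence $x\to\infty$, for almost
every $s_0$. Likewise $G(x)\to e^{i\pi\xi_{\min}(s_0)}$ along a sequence
$x\to-\infty$. Both limits lie on the same line, and hence $d(s_0)$ is an
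integer. \qed

\subsection{Proof of Theorem~\ref{T:main}}

By Lemma~\ref{L:rep} it suffices to treat $y\to\infty$. We first identify the
solitons on good lines. We then show that no other soliton can appear on any
receding line, and finally that none can be missing.

\textit{Existence of good lines.}
Fix $g\in C(J)$ and $\ep\ge0$, and put $v_c=e_c+\ep g$. The function
$y\mapsto F(yv_c+3ts^2)$ is convex with bounded derivative, and its second
derivative is $\Var\<v_c,\xi\>$. Therefore
\[
\int_1^\infty\!\int_{|c|\le2R+1}\Var^{yv_c+3ts^2}\<v_c,\xi\>\,dc\,dy<\infty\,.
\]
So $y$ times the inner integral tends to zero along some sequence $y\to\infty$.
We have $|dx|=y\,|dc|$ and
$\Var\<e_c,\xi\>\le2\Var\<v_c,\xi\>+2\ep^2\|g\|^2U$. It follows that for any
$\ep_n\to0$ there is a good sequence
\begin{equation}
\ph_n=y_n(2s+\ep_ng)+3ts^2\,,
\label{e:good}
\end{equation}
in which each $y_n$ can be taken as large as we wish.

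For any good sequence, Lemma~\ref{L:flux} shows that $\Lambda-\Lambda'$ is
carried by $c=2s$. Its $s$-marginal is at most $d$, so it has a density
$n_+(s)$. In particular $\Lambda-\Lambda'$ gives no mass to any line
$c=\mathrm{const}$. Consequently
\begin{equation}
\Lambda'=\Lambda_{\rm sol}:=\sum_cd_c\otimes\delta_c,\qquad
d_c=\sum_{j:\,c_j=c}d^j\,.
\label{e:full}
\end{equation}
By Lemma~\ref{L:1d}, $d_c$ is a sum of indicators of intervals centered at $c/2$.
These intervals and their multiplicities are determined by $d_c$, and their
endpoints can accumulate only at $c/2$. Let $\Sigma_+$ be the list of all of
them. The $s$-marginal of $\Lambda$ gives part~(iii), and Theorem~\ref{T:int}
then shows that $n_+$ is integer valued. Equation~\eqref{e:Lambda} with $\psi=1$
gives part~(ii). None of these data depends on $t$, because $\Lambda$ does not.

\textit{Structure of the dominant states.}
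Fix $c$ with $d_c\ne0$. Suppose that $g\in C(J)$ has integral zero over every
interval of $\Sigma_+$ with direction $c$. We claim that $\<g,\cdot\>$ is
constant on $B_c$.

Let $\gamma$ be its maximum on $B_c$. For $\ep>0$, every maximizer of
$\<e_c+\ep g,\cdot\>$ on $B$ satisfies $\<g,\xi\>\ge\gamma$. Take $\ep_n=1/n$ in
Eq.~\eqref{e:good}. By Lemma~\ref{L:dom}, we may choose $y_n$ so large that
\[
\<g,\mu(\ph_n+x)\>\ge\gamma-1/n\quad\text{for }|x+cy_n|\le\sqrt{y_n}\,.
\]
Since $\int U\,dx\le\m$, this window contains a point $x_n$ with
$U(\ph_n+x_n)\to0$. Extract profiles from this good sequence. By property~(i),
$x_n$ diverges from every $x_{j,n}$. Passing to a subsequence, we may assume that
$\mu(\ph_n+x_n)\to\xi^*$ and that each profile eventually stays on one side of
$x_n$.

Let $d^{\rm left}$ and $d^{\rm right}$ be the sums of the $d^j$ with $c_j=c$ on
the two sides. If $c'<c<c''$ are not jump points, then $r\ge0$ gives
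\[
\xi^*-\xi_{c''}\ge d^{\rm left},\qquad \xi_{c'}-\xi^*\ge d^{\rm right}\,.
\]
Let $c',c''\to c$. By Eq.~\eqref{e:full} the two sides have the same sum $d_c$,
so both inequalities become equalities. Thus $\xi^*=\xi_{c+}+d^{\rm left}$. Again
by Eq.~\eqref{e:full}, $d^{\rm left}$ is a sum of indicators of intervals from
the list. Hence $\gamma\le\<g,\xi^*\>=\<g,\xi_{c+}\>$. The same argument for $-g$
proves the claim.

\textit{No other solitons occur.}
Now take any lines $y=y_n\to\infty$ at time $t$, good or not, and extract
profiles. For each $b>0$, the limit points of $\mu(\ph_n+x_{j,n}\pm b)$ lie in
$B_{c_j}$ by Lemma~\ref{L:dom}. Letting $b\to\infty$, we see that $d^j$ is a
difference of two elements of $B_{c_j}$. In particular $d_{c_j}\ne0$, and
$\<g,d^j\>=0$ for every $g$ as in the claim.

Suppose that an interval of $d^j$, with right endpoint $\beta$, is not in the
list. Choose a neighborhood of $\beta$ containing no other endpoint from $d^j$ or
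$d_{c_j}$. Take $g$ supported there with $\int g=0$ and $\int_{s<\beta}g\ne0$.
Then $g$ satisfies the hypothesis of the claim, but $\<g,d^j\>\ne0$. This is a
contradiction. Every measure $\Lambda'$ obtained in this way therefore has the
form
\[
\Lambda'=\sum_\sigma N_\sigma\,1_\sigma\otimes\delta_{c_\sigma}
\le\Lambda_{\rm sol}\,,
\]
where $\sigma$ runs over the distinct intervals of $\Sigma_+$ and the $N_\sigma$
are integers. Let $\Omega$ be the set of these measures.

\textit{No soliton is missing.}
Consider the quantities $\int\chi(-x/y)L_x^2\,dx$ at time $t$, for rational $z>R$
and a countable dense family of functions $\chi$. They are bounded and continuous
in $y\ge1$, so they define a continuous curve in a countable product of compact
intervals. Its limit set as $y\to\infty$ is connected. By Eq.~\eqref{e:flux},
this limit set is $\mathcal T(\Omega)$, where
\[
\mathcal T(\Lambda')=\Big(-\int\chi(c)(2s-c)\ph_z(s)\,d\Lambda'\Big)_{\chi,z}\,.
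\]
The map $\mathcal T$ is continuous on the compact set
$\{0\le\Lambda'\le\Lambda_{\rm sol}\}$. It is injective there, because
$\Lambda_{\rm sol}$ gives no mass to the line $c=2s$. It is thus a homeomorphism
onto its image, and $\Omega$ is connected.

For $\sigma=[\alpha,\beta]$ and a small $\delta>0$ depending only on $\sigma$,
\[
\delta\,N_\sigma=\Lambda'\big((\beta-\delta,\beta)\times\{c_\sigma\}\big)
-\Lambda'\big((\beta,\beta+\delta)\times\{c_\sigma\}\big)\,.
\]
For measures dominated by a fixed finite measure, weak convergence implies
convergence on every Borel set. So each integer $N_\sigma$ is a continuous
function on $\Omega$, and is therefore constant. The good sequence \eqref{e:good}
with $g=0$ shows that $\Lambda_{\rm sol}\in\Omega$. Hence
$\Omega=\{\Lambda_{\rm sol}\}$, which means that the profiles of every sequence
contain the whole list $\Sigma_+$. Part~(i) now follows from Lemmas~\ref{L:1d}
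and~\ref{L:prof}. \qed

\end{document}
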